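\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\setlist[enumerate]{label=\roman*)}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\verti}{V}

\title{Prime factors and $\gamma$-vectors of flag homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Labb\'e and Nevo proved that every flag homology sphere with $\gamma_1=\ell$ has
\[
\gamma_2\leq\binom{\ell}{2},\qquad \gamma_j=0\ \text{ for } j>\ell,\qquad \gamma_\ell\in\{0,1\},\qquad \gamma_{\ell-1}\in\{0,1,2,\ell\},
\]
and they found the extremal spheres. We give a short, self-contained proof of all these statements. It rests on one observation: a flag homology sphere of positive dimension that is not a join has a vertex whose link is not a join. A single induction along such links gives two sharp inequalities, from which the bounds follow by factoring the sphere.
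\end{abstract}

\maketitle

\section{Introduction}

The face numbers of a flag homology sphere are conveniently encoded by its $\gamma$-vector. Gal \cite{Gal} conjectured that this vector is nonnegative, and Nevo and Petersen \cite{NP} that it counts the faces of a simplicial complex. The second conjecture would give $0\leq\gamma_i\leq\binom{\gamma_1}{i}$ in every dimension. Labb\'e and Nevo obtained the following evidence for it.

Write $\Sigma$ for suspension, $C_n$ for the $n$-cycle and $\ast^p C_5$ for the join of $p$ pentagons. Let $W$ be the $2$-sphere on $8$ vertices obtained from $\Sigma C_5$ by subdividing an edge through a suspension vertex.

\begin{thmintro}[Labb\'e--Nevo \cite{LN}]\label{thm:main}
For every flag homology sphere $\Delta$, with $\ell:=\gamma_1$, we have
\begin{enumerate}
\item $\gamma_2\leq\binom{\ell}{2}$,
\item $\gamma_j=0$ for all $j>\ell$,
\item $\gamma_\ell\in\{0,1\}$,
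\item $\gamma_{\ell-1}\in\{0,1,2,\ell\}$.
\end{enumerate}
Each of the equalities $\gamma_2=\binom{\ell}{2}$ and $\gamma_\ell=1$ holds exactly when $\Delta\cong\Sigma^m\ast^\ell C_5$ for some $m\geq0$. If $\gamma_\ell=0$, then $\gamma_{\ell-1}\leq2$, with equality exactly when $\Delta\cong(\Sigma^m\ast^{\ell-2}C_5)\ast P$ for some $m\geq0$ and $P\in\{C_6,W\}$.
\end{thmintro}

The proof in \cite{LN}, the only one we know of, starts from a vertex with the fewest non-neighbors. It runs separate inductions for $\gamma_2$, the dimension, $\gamma_\ell$ and $\gamma_{\ell-1}$, with cases according to the number of non-neighbors and to whether the link is a suspension. Its tools include Alexander duality, edge contractions, a criterion for splitting off a cycle, and a description of the equators in joins of pentagons.

A different choice of vertex makes these tools unnecessary. Call a flag homology sphere \emph{prime} if it has a vertex and is not a join of two smaller complexes. We show that a prime sphere of positive dimension has a vertex with a prime link (Lemma~\ref{lem:key}). Induction can therefore stay among prime spheres, where stronger bounds hold.

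\begin{thmintro}\label{thm:prime}
A prime flag homology sphere of dimension $d-1\geq1$ satisfies
\[
\gamma_1\geq d-1\qquad\text{and}\qquad\gamma_2\leq\binom{\gamma_1}{2}-(d-2).
\]
\end{thmintro}

As the $\gamma$-polynomial is multiplicative under joins, parts i)--iii) of Theorem~\ref{thm:main} follow at once, and part iv) reduces to spheres with at most $11$ vertices. The only outside result we use is the Dehn--Sommerville symmetry, which is needed to define the $\gamma$-vector.

The first inequality of Theorem~\ref{thm:prime} says that there are at least $3d-1$ vertices. It can also be deduced from recent work of Pereyra \cite{Per}, who showed that a non-maximum independent set $A$ in a connected graph of the class $W_2$ has at least $2|A|$ neighbors. Indeed, the graph of missing edges lies in $W_2$ by \cite[Lemma~2.5]{HT}, and one takes for $A$ a face with $d-1$ vertices. We do not use these results. Both inequalities are sharp for every $d\geq2$: Pinter's graphs $G_d$ are connected, have $3d-1$ vertices and $5d-5$ edges, and their independence complexes are $(d-1)$-spheres; see \cite[Section~3]{BDHKY}.

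Several ingredients have earlier sources. The study of the non-neighbors of a vertex comes from \cite[Section~5]{NP} and \cite{LN}, and our count of missing edges adapts the one in \cite[Lemma~3.9]{LN}. Spheres with $\gamma_1\leq3$ were treated in \cite{NP}; we reprove the little we need. The factorization of a flag complex is folklore. The extremal choice in Lemma~\ref{lem:key} is a device familiar from proofs of Dirac's theorem on simplicial vertices of chordal graphs; compare \cite{BB}. To our knowledge, Lemma~\ref{lem:key} itself, the second inequality of Theorem~\ref{thm:prime}, and this route to Theorem~\ref{thm:main} are new.

\medskip

{\bf Outline.} Section~\ref{sec:back} collects the standard facts, with proofs. Section~\ref{sec:gamma2} proves Theorem~\ref{thm:prime} and part i) of Theorem~\ref{thm:main}. Parts ii) and iii) are in Section~\ref{sec:top} and part iv) is in Section~\ref{sec:next}, each with its extremal cases. The last two sections also recover the two applications given in \cite{LN}.

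\section{Background and definitions}\label{sec:back}

\subsection{Simplicial complexes}

All complexes are finite, and $\verti(\Delta)$ is the vertex set of $\Delta$. Two vertices are \emph{adjacent} if they form an edge of $\Delta$. Two distinct non-adjacent vertices form a \emph{missing edge}, and, as in \cite{LN}, each is called an \emph{antipode} of the other. A complex is \emph{flag} if every set of pairwise adjacent vertices is a face.

The \emph{link} $\lk_\Delta(f)$ of a face $f$ consists of the faces $g$ disjoint from $f$ with $f\cup g\in\Delta$. The faces of the \emph{join} $\Delta\ast\Gamma$ are the disjoint unions of a face of $\Delta$ and a face of $\Gamma$. The \emph{suspension} is $\Sigma\Delta:=S^0\ast\Delta$, where $S^0$ consists of two non-adjacent vertices. A join with no factors is $\{\emptyset\}$.

Fix a field. A pure $(d-1)$-dimensional complex is a \emph{homology sphere} if the link of every face $f$, including $f=\emptyset$, has the reduced homology of a $(d-1-|f|)$-sphere over that field. Throughout, $d$ is the number of vertices in a facet of the sphere under discussion.

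\begin{lemma}\label{lem:basic}
Let $\Delta$ be a flag homology sphere with $d\geq1$.
\begin{enumerate}
\item The link of a face $f$ is a flag homology sphere. It is the subcomplex induced on the vertices adjacent to every vertex of $f$.
\item For each facet $F$ and each $u\in F$, exactly one other facet contains $F\setminus\{u\}$. We call it the \emph{flip} of $F$ at $u$.
\item A nonempty family of facets that is closed under flips contains every facet.
\end{enumerate}
\end{lemma}

\begin{proof}
i) A link in a link is a link in $\Delta$. The rest follows from flagness.

ii) The link of $F\setminus\{u\}$ is a $0$-dimensional homology sphere, so it has two vertices.

iii) We show that any two facets are connected by flips. This is clear for $d=1$. For $d\geq2$, induction applied to a vertex link connects all facets through that vertex. The claim follows because $\Delta$ is connected and adjacent vertices share a facet.
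\end{proof}

In particular, the flag homology spheres with $d=1$ and $d=2$ are $S^0$ and the cycles $C_n$ with $n\geq4$.

Let $G_\Delta$ be the graph on $\verti(\Delta)$ formed by the missing edges. A flag homology sphere $\Delta$ is prime exactly when $G_\Delta$ has one connected component. In general, flagness shows that $\Delta$ is the join of the subcomplexes induced on the components of $G_\Delta$, which we call its \emph{prime factors}. Each of them is a prime flag homology sphere, because it is the link of a face obtained by choosing a facet in every other factor.

\subsection{$f$-, $h$- and $\gamma$-vectors}

Let $f_i$ count the faces with $i$ vertices of a homology sphere $\Delta$, and put $h(z):=\sum_i f_iz^i(1-z)^{d-i}=\sum_i h_iz^i$. The Dehn--Sommerville relations \cite{Klee} state that $h_i=h_{d-i}$. Hence there are unique integers $\gamma_i$ with
\[
h(z)=\sum_{i=0}^{\lfloor d/2\rfloor}\gamma_i\,z^i(1+z)^{d-2i}.
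\]
We set $\gamma_i:=0$ for all other $i$, and $\gamma^\Delta(t):=\sum_i\gamma_it^i$. Superscripts indicate the complex when necessary. The polynomial $\sum_if_iz^i$ is multiplicative under joins and $d$ is additive, so $h(z)$ and $\gamma(t)$ are multiplicative as well.

Let $\alpha$ be the number of missing edges of $\Delta$. We measure the slack in Theorem~\ref{thm:main} by
\[
\delta:=\binom{\gamma_1}{2}-\gamma_2\qquad\text{and}\qquad\varepsilon:=\gamma_1-\deg\gamma(t).
\]

\begin{lemma}\label{lem:additive}
We have $\gamma_0=1$, $\gamma_1=f_1-2d$ and $\delta=\alpha-3\gamma_1-d$. Consequently, $\gamma_1$, $\delta$ and $\varepsilon$ are additive under joins.
\end{lemma}

\begin{proof}
Comparing the first three coefficients in the two expansions of $h(z)$ gives $\gamma_0=1$, $f_1-d=d+\gamma_1$ and $f_2-(d-1)f_1=(d-2)\gamma_1+\gamma_2$. Substitute $f_2=\binom{f_1}{2}-\alpha$ and $f_1=2d+\gamma_1$ in the last equation to get the formula for $\delta$. Finally, $f_1$, $d$, $\alpha$ and $\deg\gamma(t)$ are additive under joins.
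\end{proof}

For example, $\gamma^{S^0}(t)=1$, $\gamma^{C_n}(t)=1+(n-4)t$ and $\gamma^W(t)=1+2t$.

\section{Prime links and the upper bound for $\gamma_2$}\label{sec:gamma2}

\subsection{Links and antipodes in prime spheres}

The following lemma supplies the vertex for the induction.

\begin{lemma}\label{lem:key}
Every prime flag homology sphere $\Delta$ with $d\geq2$ has a vertex whose link is prime.
\end{lemma}

\begin{proof}
Among all prime factors of all vertex links, choose one, $H$, with the most vertices. It is an induced subcomplex of $\Delta$. Say that $H$ is a factor of $\lk_\Delta(v)$, and suppose that this link has another factor. Then faces of $H$ have at most $d-2$ vertices.

Divide the vertices outside $H$ into the set $R$ of those adjacent to every vertex of $H$ and the set $S$ of those with an antipode in $H$. We have $v\in R$, and $S\neq\emptyset$ since $G_\Delta$ is connected. No $r\in R$ is adjacent to any $s\in S$. Otherwise $\verti(H)\cup\{s\}$, which is connected by missing edges, would lie in a single prime factor of $\lk_\Delta(r)$, contrary to the choice of $H$.

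Thus a facet that meets $R$ avoids $S$. It has at most $d-2$ vertices in $H$, hence at least two in $R$, so all its flips still meet $R$. By Lemma~\ref{lem:basic}~iii), every facet meets $R$. Then no facet meets $S$, a contradiction.
\end{proof}

Let $v$ be a vertex and $T$ a facet of its link. An antipode $w$ of $v$ \emph{covers} $T$ if $w$ is adjacent to every vertex of $T$, that is, if $T\cup\{w\}$ is a facet of $\Delta$.

\begin{lemma}\label{lem:antipodes}
Let $\Delta$ be a prime flag homology sphere with $d\geq2$, let $v$ be any vertex, and put $L:=\lk_\Delta(v)$.
\begin{enumerate}
\item Each facet of $L$ is covered by exactly one antipode of $v$.
\item No antipode of $v$ covers all facets of $L$. Hence $v$ has at least two antipodes, and each of them has an antipode in $L$.
\item For any vertices $u,u'$ of $\Delta$, possibly equal, some facet of $\Delta$ contains neither.
\end{enumerate}
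\end{lemma}

\begin{proof}
i) A facet $T$ of $L$ lies in $T\cup\{v\}$ and in exactly one other facet $T\cup\{w\}$. If $w$ were adjacent to $v$, then $T\cup\{v,w\}$ would be a face with $d+1$ vertices.

ii) Suppose that $w$ covers every facet $T$ of $L$. Then the facets $T\cup\{v\}$ and $T\cup\{w\}$ form a family closed under flips. So $\Delta=\Sigma L$, which is not prime. The second assertion follows from the first and from i).

iii) By ii), $u$ has an antipode $w\neq u'$. Take a facet containing $w$, and flip it at $u'$ if it contains $u'$. The resulting facet avoids $u'$. It contains $w$, so it also avoids $u$.
\end{proof}

\subsection{Upper bound on $\gamma_2$}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
We show by induction on $d$ that a prime sphere $\Delta$ has $\gamma_1\geq d-1$ and $\delta\geq d-2$. If $d=2$, then $\Delta=C_n$ with $n\geq5$, since $C_4=S^0\ast S^0$. Here $\gamma_1=n-4\geq1$ and $\delta=\binom{n-4}{2}\geq0$.

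Let $d\geq3$. Choose a vertex $v$ with prime link $L$, and let $k$ be its number of antipodes. It suffices to prove that $\gamma_1$ and $\delta$ both increase strictly from $L$ to $\Delta$. There are $k+1$ vertices outside $L$, and $k\geq2$ by Lemma~\ref{lem:antipodes}~ii). So Lemma~\ref{lem:additive} gives
\begin{equation}\label{eq:step}
\gamma_1^\Delta-\gamma_1^L=k-1\geq1.
\end{equation}

Each antipode of $v$ has at least one antipode in $L$, and at most one of them has exactly one. Indeed, suppose that distinct antipodes $w$ and $w'$ of $v$ have $u$ and $u'$, respectively, as their only antipodes in $L$. By Lemma~\ref{lem:antipodes}~iii), applied to the prime sphere $L$, some facet of $L$ avoids $u$ and $u'$. Both $w$ and $w'$ cover it, contradicting Lemma~\ref{lem:antipodes}~i).

So at least $2k-1$ missing edges join the antipodes of $v$ to $L$, and $k$ more join them to $v$. Therefore
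\[
\delta^\Delta-\delta^L=(\alpha^\Delta-\alpha^L)-3(k-1)-1\geq(3k-1)-(3k-2)=1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:gamma2}
A flag homology sphere $\Delta$ with $\gamma_1=\ell$ has $\gamma_2\leq\binom{\ell}{2}$, with equality if and only if $\Delta\cong\Sigma^m\ast^\ell C_5$ for some $m\geq0$.
\end{corollary}

\begin{proof}
The spheres $S^0$ and $C_5$ have $\delta=0$. Every other prime sphere has $\delta>0$: for $C_n$ with $n\geq6$ because $\delta=\binom{n-4}{2}$, and for $d\geq3$ by Theorem~\ref{thm:prime}. Now sum over the prime factors of $\Delta$. If all of them are copies of $S^0$ or $C_5$, additivity of $\gamma_1$ shows that exactly $\ell$ are pentagons.
\end{proof}

\section{Bounds on $\gamma_{\gamma_1}$ and spheres with few vertices}\label{sec:top}

By Theorem~\ref{thm:prime}, every prime sphere has $d\leq\gamma_1+1$; this also holds for $S^0$. In particular $\gamma_1\geq0$, and the only prime spheres with $\gamma_1\leq1$ are $S^0$ and $C_5$. Since $\deg\gamma(t)\leq\lfloor d/2\rfloor$, every prime sphere satisfies
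\begin{equation}\label{eq:eps}
\varepsilon\geq\gamma_1-\left\lfloor\frac{\gamma_1+1}{2}\right\rfloor=\left\lfloor\frac{\gamma_1}{2}\right\rfloor.
\end{equation}

\begin{theorem}\label{thm:top}
Let $\Delta$ be a flag homology sphere with $\gamma_1=\ell$. Either $\Delta\cong\Sigma^m\ast^\ell C_5$ for some $m\geq0$ and $\gamma^\Delta(t)=(1+t)^\ell$, or $\gamma_j=0$ for all $j\geq\ell$.
\end{theorem}

\begin{proof}
The spheres $S^0$ and $C_5$ have $\varepsilon=0$, and every other prime sphere has $\varepsilon\geq1$ by \eqref{eq:eps}. If all prime factors of $\Delta$ are copies of $S^0$ or $C_5$, the first alternative holds. Otherwise $\varepsilon^\Delta\geq1$ by additivity, which is the second.
\end{proof}

This proves parts ii) and iii) of Theorem~\ref{thm:main} and identifies the spheres with $\gamma_\ell=1$. We also recover the flag version of Perles' theorem from \cite[Section~4]{LN}.

\begin{corollary}
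A flag homology sphere with $\gamma_1\leq b$ has the form $\Sigma^m\Gamma$, where $\Gamma$ has at most $5b$ vertices. Hence the number of such spheres of a given dimension, up to isomorphism, is bounded in terms of $b$ alone, and so is the number of their $k$-skeleta for any given $k$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the join of the prime factors other than $S^0$. Each of these has $d\leq\gamma_1+1\leq2\gamma_1$, and thus $2d+\gamma_1\leq5\gamma_1$ vertices. The number $m$ is determined by $\Gamma$ and the dimension.
\end{proof}

\section{Bounds on $\gamma_{\gamma_1-1}$ and excluded $\gamma$-vectors}\label{sec:next}

By \eqref{eq:eps}, a prime sphere with $\varepsilon=1$ has $\gamma_1\in\{2,3\}$. We examine these two values first.

\begin{lemma}\label{lem:small}
Let $P$ be a prime flag homology sphere.
\begin{enumerate}
\item If $\gamma_1=2$, then $P\cong C_6$ or $P\cong W$.
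\item If $\gamma_1=3$, then $\gamma_2\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d\leq\gamma_1$, then $P\cong C_6$ in i) and $\gamma_2=0$ in ii). By Theorem~\ref{thm:prime} we may therefore assume that $d=\gamma_1+1$. Let $v$ be a vertex with prime link $L$. As $\gamma_1^L\geq d-2=\gamma_1^P-1$, equation \eqref{eq:step} shows that $v$ has exactly two antipodes $x,y$ and that $\gamma_1^L=\gamma_1^P-1$.

The vertices $x$ and $y$ are adjacent. Otherwise $\lk_P(x)$ would be a homology sphere inside $L$ of the same dimension as $L$. Its facets would be closed under flips in $L$, so $x$ would cover all facets of $L$, contrary to Lemma~\ref{lem:antipodes}~ii). Put $J:=\lk_P(\{x,y\})$, a subcomplex of $L$. By Lemma~\ref{lem:antipodes}~i), each vertex of $L$ is adjacent to $x$ or to $y$. Those adjacent to both are the vertices of $J$.

i) Here $L$ is a pentagon and $J$ consists of two non-adjacent vertices $a,b$. Write $L$ as the cycle $(a,c,b,c',c'')$, and name the antipodes so that $y$ covers $\{c',c''\}$. Since $y$ has an antipode in $L$, it is not adjacent to $c$. So the neighbors of $y$ in $L$ are $b,c',c'',a$, and those of $x$ are $a,c,b$. This determines all edges of $P$, and hence $P$. It is the suspension of $L$ by $v$ and $y$, with the edge $\{y,c\}$ subdivided by $x$.

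ii) Here $d=4$, so $\gamma_2\leq\binom{3}{2}-2=1$ by Theorem~\ref{thm:prime}. The sphere $L$ is $2$-dimensional with $8$ vertices, so $\delta^L=1$ and $\alpha^L=10$ by Lemma~\ref{lem:additive}. The missing edges of $P$ are those of $L$, two at $v$, and one for each vertex of $L$ outside $J$. The cycle $J$ has at least $4$ vertices, so $\alpha^P\leq10+2+4=16$. Thus $\delta^P=\alpha^P-13\leq3$, that is, $\gamma_2\geq0$.
\end{proof}

\begin{theorem}\label{thm:next}
Let $\Delta$ be a flag homology sphere with $\gamma_1=\ell$, $\gamma_\ell=0$ and $\gamma_{\ell-1}\neq0$. Then
\[
\gamma^\Delta(t)=(1+t)^{\ell-2}(1+2t)\qquad\text{or}\qquad\gamma^\Delta(t)=(1+t)^{\ell-3}(1+3t+t^2).
\]
In the first case, $\Delta\cong(\Sigma^m\ast^{\ell-2}C_5)\ast P$ for some $m\geq0$ and $P\in\{C_6,W\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:top}, $\varepsilon^\Delta=1$. By additivity and \eqref{eq:eps}, exactly one prime factor $P$ of $\Delta$ differs from $S^0$ and $C_5$, and it has $\varepsilon^P=1$ and $\gamma_1^P\in\{2,3\}$. There are $\ell-\gamma_1^P$ pentagons among the other factors. If $\gamma_1^P=2$, Lemma~\ref{lem:small}~i) gives the first case. If $\gamma_1^P=3$, then $\gamma^P(t)$ has degree $2$, and Lemma~\ref{lem:small}~ii) gives the second.
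\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
After Corollary~\ref{cor:gamma2} and Theorem~\ref{thm:top}, only the statements about $\gamma_{\ell-1}$ remain. If $\gamma_\ell\neq0$, then $\gamma^\Delta(t)=(1+t)^\ell$ and $\gamma_{\ell-1}=\ell$. If $\gamma_\ell=0$, Theorem~\ref{thm:next} shows that $\gamma_{\ell-1}\in\{0,1,2\}$ and that the value $2$ occurs only for the listed spheres. Conversely, those spheres have $\gamma$-polynomial $(1+t)^{\ell-2}(1+2t)$, so $\gamma_\ell=0$ and $\gamma_{\ell-1}=2$.
\end{proof}

The spheres with $P=W$ are the ``second type'' of \cite[Theorem~5.2]{LN}: they arise from $\Sigma^{m+1}\ast^{\ell-1}C_5$ by subdividing an edge between a suspension vertex and a pentagon. Subdividing an edge between two suspension vertices instead creates another pentagon, and gives $\gamma_\ell=1$.

Finally, we recover the excluded polynomials of \cite[Theorem~5.3]{LN}.

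\begin{corollary}
Let $k\geq3$, and let $r(t)\in\mathbb{Z}[t]$ have degree at most $k-2$, with $r(0)=1$ and $r(-1)\neq0$. Then no flag homology sphere has $\gamma$-polynomial $(1+t)^k+t\,r(t)$.
\end{corollary}

\begin{proof}
Such a sphere would have $\ell=k+1\geq4$ and a $\gamma$-polynomial of degree $\ell-1$. By Theorem~\ref{thm:next} this polynomial would vanish at $-1$, but its value there is $-r(-1)\neq0$.
\end{proof}

The choice $r=1$ excludes the $f$-vector of a $(k-1)$-simplex together with an isolated vertex.

\end{document}
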